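\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,dsfont}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}^3}
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\mP}{\mathrm{m}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nb}{\|\beta\|_{L^1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
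\newtheorem{remark}{Remark}

\begin{document}

\title[Sharp integrability propagation for polyatomic gases]{Sharp integrability propagation for the Boltzmann system of polyatomic gas mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniform in time propagation of polynomially weighted norms $L^p_k$, $p\in(1,\infty]$, for the space homogeneous Boltzmann system of polyatomic gases with continuous internal energy. For hard potentials in the collision energy we find the exact range of $p$: it consists of the exponents for which the equilibrium belongs to $L^p$, and it includes $p=\infty$ for diatomic gases. No moment beyond those of the Cauchy theory is needed if the angular kernel is bounded or if $p<3/2$. For an integrable angular kernel and $p\geq 3/2$, the moment of order $k-3+3/p$ suffices, and this order is optimal. For general kernels we weaken both hypotheses of the theorem of Alonso and \v Coli\'c. We also show that some condition on the kernel must remain, since there is a kernel admitted by the Cauchy theory for which smooth compactly supported data leave $L^p$ in finite time.
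\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the higher integrability of solutions to the space homogeneous Boltzmann system for a mixture of $P$ polyatomic gases. We use the continuous model of \cite{BL,BDLP,DMS}. A molecule has a velocity $v$ and an internal energy $I$, and the equilibrium of the species $i$ is proportional to $I^{\alpha_i}e^{-(m_i|v|^2/2+I)/T}$, where $\alpha_i>-1$. Diatomic gases at room temperature correspond to $\alpha_i=0$. The Cauchy problem for cut-off hard potentials, with rates $\gamma_{ij}\in[0,2]$, was solved by Alonso, \v Coli\'c and Gamba \cite{ACG}.

For a monatomic gas, propagation of $L^p$ and $L^\infty$ norms goes back to Carleman, Arkeryd and Gustafsson \cite{Car,Ark,Gus}. It was developed further in \cite{MV,AGT} and, for mixtures, in \cite{CGP}. Bounded polyatomic solutions on the torus are known near equilibrium \cite{DL} and for small relative entropy \cite{KS}. The work closest to ours is that of Alonso and \v Coli\'c \cite{AC}. They propagate the $L^p_k$ norm for the polyatomic system under two hypotheses: a finite moment of order $k+\max\gamma_{ij}+1$, and the convergence of a singular integral of the kernel, recalled in \eqref{rho}. When the kernel is an angular function times a power of the collision energy, the second hypothesis requires
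\[
(\gamma_{ij}/2-\alpha_i)\,p<1+\gamma_{ij}/2\quad\text{if }p<\infty,\qquad \alpha_i>\gamma_{ij}/2\quad\text{if }p=\infty .
\]
For a diatomic gas with $\gamma=1$ this leaves only $p<3$. The same two hypotheses appear in the later papers \cite{ACrev,ACreg} on $L^p$ tails and regularity.

For these kernels we replace both hypotheses by optimal ones. Let $q$ be the conjugate exponent of $p$. Theorems \ref{Th main} and \ref{Th opt} give the following picture.
\begin{itemize}
\item The admissible exponents are exactly those with $\alpha_ip>-1$ for all $i$, or $\alpha_i\geq0$ for all $i$ when $p=\infty$. For any other exponent, every solution is outside $L^p$ at all positive times.
\item If the angular kernel is bounded, or if $p<3/2$, every solution of the Cauchy theory that starts in $L^p_k$ stays bounded in $L^p_k$.
\item If the angular kernel is only integrable and $p\geq3/2$, the same holds provided the moment of order $k-3/q$ is finite. This is a restriction only for $k>2+3/q$, and then no lower order suffices in general.
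\end{itemize}
For the general kernels of \cite{AC}, Theorem \ref{Th main} weakens the integral condition and lowers the order of the moment to $k$. One might hope that no condition on the kernel is needed besides those of the Cauchy theory. Theorem \ref{Th opt} disproves this for every $p>1$.

From \cite{AC} we take the separation of forward and backward scattering, the splitting of the angular kernel into a bounded and a small part (see also \cite{MV,AGT}), and an averaging estimate at fixed energy exchange variables. The main new step is to average over the energy exchange variables together with the scattering direction. A collision then spreads the outgoing molecule over a five dimensional region, which removes the constraint involving $\gamma_{ij}$ and gains powers of the energy. The endpoint moment orders are reached by propagating $\ell^p$ sums of dyadic moments. The entropy is not used.

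Sections \ref{Sec prelim} and \ref{Sec kernel} describe the model and the hypotheses. Averaging lemmas are proved in Section \ref{Sec aver} and applied to the gain operator in Section \ref{Sec gain}. Section \ref{Sec loss} treats moments and the collision frequency. These results are combined in Section \ref{Sec split}, and the propagation theorem follows in Section \ref{Sec prop}. The counterexamples are in Section \ref{Sec opt}.

\section{Preliminaries: collisions, the Boltzmann system and norms}\label{Sec prelim}

\subsection{Collision operators}
Write $z=(v,I)\in\bR\times[0,\infty)$. Let $z$ and $z_*$ be the states of two molecules of species $i$ and $j$, with masses $m_i$ and $m_j$. Put
\[
u=v-v_*,\qquad \mu=\frac{m_im_j}{m_i+m_j},\qquad \kappa=\frac{m_j}{m_i+m_j},\qquad V=(1-\kappa)v+\kappa v_*,\qquad E=\frac\mu2|u|^2+I+I_* .
\]
For $\sigma\in\bS$ and $r,R\in[0,1]$, set
\[
x=r(1-R),\qquad y=(1-r)(1-R),\qquad u'=\sqrt{2RE/\mu}\;\sigma .
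\]
The outgoing states $z'$ and $z'_*$ are
\[
v'=V+\kappa u',\qquad I'=xE,\qquad v'_*=V-(1-\kappa)u',\qquad I'_*=yE .
\]
The reverse collision has the parameters $\sigma'=\hat u=u/|u|$, $r'=I/(I+I_*)$ and $R'=\mu|u|^2/(2E)$. The kernels $\cB_{ij}\geq0$ are micro-reversible:
\begin{equation}\label{micro}
\cB_{ij}(z,z_*,\sigma,r,R)=\cB_{ij}(z',z'_*,\sigma',r',R')=\cB_{ji}(z_*,z,-\sigma,1-r,R).
\end{equation}
The energy exchange variables carry the measure
\[
d_{ij}\md r\md R=x^{\alpha_i}y^{\alpha_j}\md\Pi,\qquad \md\Pi=(1-R)\sqrt R\md r\md R .
\]
The collision operator is $Q_{ij}(f,g)=Q^+_{ij}(f,g)-f\,\nu_{ij}[g]$, where
\begin{align*}
\int Q^+_{ij}(f,g)\,\chi\md z&=\int f(z)g(z_*)\chi(z')\,\cB_{ij}\,d_{ij}\md\sigma\md r\md R\md z_*\md z,\\
\nu_{ij}[g](z)&=\int g(z_*)\,\cB_{ij}\,d_{ij}\md\sigma\md r\md R\md z_* .
\end{align*}
This is the operator of \cite{AC,ACG}, with the gain part written in weak form. For fixed $z,z_*$, polar coordinates in $u'$ and the relation $\md I'=(1-R)E\md r$ give
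\begin{equation}\label{flat}
\md\sigma\md\Pi=2(\mu/2)^{3/2}E^{-5/2}\md u'\md I'\qquad\text{on }\ \{\tfrac\mu2|u'|^2+I'\leq E\}.
\end{equation}

\subsection{The system}
The unknown $\F=[f_i]_{1\leq i\leq P}$ satisfies
\begin{equation}\label{BE}
\partial_tf_i=Q_i^+-\nu_if_i,\qquad Q_i^+=\sum_jQ^+_{ij}(f_i,f_j),\qquad \nu_i=\sum_j\nu_{ij}[f_j],\qquad \F(0)=\F_0 .
\end{equation}
We write $\Q^+=[Q_i^+]_{1\le i\le P}$.

\subsection{Functional spaces}
Let $\mP=\sum_im_i$. For a molecule of species $i$, set $\br z^2=1+(\frac{m_i}2|v|^2+I)/\mP$. The species is always that of the molecule or function at hand, so we omit it from the notation. With $\Lambda=\max\{\br z,\br{z_*}\}$,
\begin{equation}\label{energy}
\br{z'}^2+\br{z'_*}^2=\br z^2+\br{z_*}^2,\qquad E\leq2\mP\Lambda^2 .
\end{equation}
The triangle inequality gives $\Lambda^2\leq C(E+\min\{\br z,\br{z_*}\}^2)$. Hence there are $C_0\geq2$ and $c_0>0$, depending only on the molecular masses, such that
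\begin{equation}\label{unbal}
E\geq c_0\Lambda^2\qquad\text{whenever}\qquad\Lambda\geq C_0\min\{\br z,\br{z_*}\}.
\end{equation}

Throughout, $p\in(1,\infty]$ and $1/p+1/q=1$. We set $\|f\|_{L^p_k}=\|f\br\cdot^k\|_{L^p}$, and the norm of a vector is the sum of the norms of its components. For $n\geq0$ define
\[
Z_n=\{2^n\leq\br z<2^{n+1}\},\qquad \ms_n(f)=\int_{Z_n}|f|\md z,\qquad \cM_s(f)=\big\|\big(2^{ns}\ms_n(f)\big)_{n}\big\|_{\ell^p}.
\]
The last quantity is a norm of Herz type. Since $|Z_n|\leq C2^{5n}$,
\begin{equation}\label{herz}
\cM_s(f)\leq\|f\|_{L^1_s}\quad(s\geq0),\qquad \cM_{k-5/q}(f)\leq C\|f\|_{L^p_k}.
\end{equation}
If $\ell>0$ and each $H_n$ is supported in $\{\br z<2^{n+2}\}$, then
\begin{equation}\label{sum}
\Big\|\sum_nH_n\Big\|_{L^p_\ell}\leq C\big\|\big(2^{n\ell}\|H_n\|_{L^p}\big)_n\big\|_{\ell^p}.
\end{equation}
Indeed, the $L^p_\ell$ norm of the sum on $Z_l$ is at most $C\sum_{n\geq l-1}2^{(l-n)\ell}\,2^{n\ell}\|H_n\|_{L^p}$, and Young's inequality for sequences applies.

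\section{Hypotheses on the collision kernel}\label{Sec kernel}

As in \cite{AC,ACG}, we always suppose that
\begin{equation}\label{ass}
b_{ij}(\hat u\cdot\sigma)\,\tilde b^{lb}_{ij}(r,R)\Big(\frac E\mP\Big)^{\gamma_{ij}/2}\leq\cB_{ij}\leq b_{ij}(\hat u\cdot\sigma)\,\tilde b^{ub}_{ij}(r,R)\Big(\frac E\mP\Big)^{\gamma_{ij}/2}.
\end{equation}
Here $b_{ij}=b_{ji}\in L^1(\bS)$ and $\tilde b^{lb}_{ij},\tilde b^{ub}_{ij}\in L^1(d_{ij}\md r\md R)$ are non-negative with positive integrals. The rates satisfy
\[
\gamma_{ij}=\gamma_{ji}\in[0,2],\qquad \gamma_i:=\max_j\gamma_{ij}>0 .
\]
For an angular function, $\nb=2\pi\int_{-1}^1|\beta(t)|\md t$. For a vector $\G=[g_i]$ we abbreviate $\|\G\|_{L^p_{k+\theta\bg}}=\sum_i\|g_i\|_{L^p_{k+\theta\gamma_i}}$.

Let $\omega_{ij}=x^{\alpha_i}y^{\alpha_j}\tilde b^{ub}_{ij}$. For a given pair $i,j$, we measure a function $\omega(r,R)\geq0$ in two ways:
\[
|\omega|_3=\|\omega\|_{L^p(\mathrm d\Pi)},\qquad |\omega|_0=\int x^{-1/q}(x+R)^{-\gamma_{ij}/(2q)}\,\omega\md\Pi .
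\]
Both control $\|\omega\|_{L^1(\mathrm d\Pi)}$. For $h\in\{0,3\}$, we say that $(H_h)$ holds if $|\omega_{ij}|_h<\infty$ for all $i,j$. The index records that $h/q$ moments will be gained.

\begin{remark}[On the two conditions]\label{Rem cond}
If the $\tilde b^{ub}_{ij}$ are bounded, then $(H_3)$ follows from
\begin{equation}\label{range}
\alpha_ip>-1\ \text{ for all }i\quad(p<\infty),\qquad\qquad\alpha_i\geq0\ \text{ for all }i\quad(p=\infty),
\end{equation}
which says that the equilibrium is in $L^p$. For the model kernel
\begin{equation}\label{model}
\cB_{ij}=b_{ij}(\hat u\cdot\sigma)\,(E/\mP)^{\gamma_{ij}/2},
\end{equation}
$(H_3)$ is equivalent to \eqref{range}. Since $x+R\geq r$, condition $(H_0)$ follows from the hypothesis of \cite{AC}, namely
\begin{equation}\label{rho}
\int r^{-(1+\gamma_{ij}/2)/q}(1-R)^{-1/q}\,\tilde b^{ub}_{ij}\,d_{ij}\md r\md R<\infty\qquad\text{for all }i,j .
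\end{equation}
\end{remark}

Given a weight $k\geq0$ and a moment order $s>2$, we consider four settings.
\begin{enumerate}[(A)]
\item $(H_3)$ holds and the $b_{ij}$ are bounded.
\item $p<3/2$, the $\tilde b^{ub}_{ij}$ are bounded, and \eqref{range} holds.
\item $(H_3)$ holds and $s\geq k-3/q$.
\item $(H_0)$ holds and $s\geq k$.
\end{enumerate}

\subsection{Solutions of the system}\label{Sec sol}
A \emph{solution} is a non-negative $\F\in\mathcal C([0,\infty),L^1_2)$ that satisfies \eqref{BE} in $L^1$ and conserves the total momentum, the total energy and each of the masses $\|f_i\|_{L^1}>0$. By \cite[Theorem 7.2]{ACG}, such a solution exists whenever $\F_0\geq0$ has positive masses and a finite moment of some order larger than $2+\max_i\gamma_i-\min_i\gamma_i$. These are the solutions considered in \cite{AC}. In particular, their data always lie in $L^1_s$ for some $s>2$.

Every solution satisfies Duhamel's formula
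\begin{equation}\label{duh}
f_i(t)=e^{-\int_0^t\nu_i}f_{0,i}+\int_0^te^{-\int_\tau^t\nu_i}\,Q_i^+(\tau)\md\tau,\qquad 0\leq\nu_i\leq C\|\F_0\|_{L^1_2}\br z^{\gamma_i},
\end{equation}
where $C$ depends only on the model, that is, on the $m_i$, the $\alpha_i$ and the bounds \eqref{ass}.

\section{Towards the gain estimates: averaging lemmas}\label{Sec aver}

\subsection{Sums of two vectors at a prescribed angle}

\begin{lemma}\label{Lem geo}
Let $\beta\geq0$ be integrable on $[-1,1]$, let $\phi\geq0$ on $\bR$, and let $a,L>0$.
\begin{enumerate}[(a)]
\item If $\beta$ is supported in $[0,1]$, then
\[
\int_{\bS}\int_{\bR}\phi(a\sigma+\xi)\,\beta(\hat\xi\cdot\sigma)\md\xi\md\sigma\leq\nb\int_{|w|\geq a}\phi(w)\md w .
\]
\item With no condition on the support,
\[
\int_{|\xi|,|\xi'|\leq L}\phi(\xi+\xi')\,|\xi+\xi'|^2\,\beta(\hat\xi\cdot\hat\xi')\md\xi\md\xi'\leq CL^5\nb\int_{\bR}\phi(w)\md w .
\]
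\end{enumerate}
\end{lemma}

\begin{proof}
Averaging $\phi$ over rotations changes neither side, so we take $\phi$ radial. Put $\varrho^2=a^2+a'^2+2aa't$.

The left side of (a) is $8\pi^2\int_0^1\beta(t)\int_0^\infty\phi(\varrho)\,a'^2\md a'\md t$. For $t\geq0$ we have $\varrho\geq\max\{a,a'\}$ and $\varrho\md\varrho=(a'+at)\md a'\geq a'\md a'$. Thus $a'^2\md a'\leq\varrho^2\md\varrho$, which proves (a).

The left side of (b) is at most $8\pi^2L^4\int\beta(t)\int_{[0,L]^2}\phi(\varrho)\varrho^2\md a\md a'\md t$. Write $(a,a')=\tau(\cos\varphi,\sin\varphi)$ with $\tau\leq2L$ and $\varphi\in[0,\pi/2]$. Then $\varrho=\tau\,n_t(\varphi)$, where $n_t(\varphi)\geq|\cos\varphi-\sin\varphi|\geq|\varphi-\pi/4|$. The image of $\mathrm da\md a'$ under $\varrho$ therefore has density at most
\[
\varrho\int n_t^{-2}\,\one_{n_t\geq\varrho/(2L)}\md\varphi\leq\varrho\int_{\mathbb R}\max\Big\{|\varphi-\tfrac\pi4|,\frac\varrho{2L}\Big\}^{-2}\md\varphi=8L .
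\]
This proves (b).
\end{proof}

\subsection{Averages over the collision parameters}
Fix $i,j$ and write $\gamma=\gamma_{ij}$. To treat forward and backward scattering together, we relabel the incoming molecules in one of two ways:
\begin{equation}\label{label}
(z_1,z_2)=(z,z_*),\ \ \beta(t)=b_{ij}(t)\one_{t\geq0},\qquad\text{or}\qquad(z_1,z_2)=(z_*,z),\ \ \beta(t)=b_{ij}(-t)\one_{t\geq0}.
\end{equation}
Let $U=v_1-v_2$, and let $\kappa_1$ be the mass of the molecule $z_1$ divided by $m_i+m_j$. In both cases the corresponding half of the angular kernel is $\beta(\hat U\cdot\sigma)$, and
\begin{equation}\label{w}
v'-v_2=\kappa_1U+\kappa u',\qquad v'-v_1=-(1-\kappa_1)U+\kappa u' .
\end{equation}
Until the end of Section \ref{Sec gain}, $\beta\geq0$ is any integrable function supported in $[0,1]$, and
\[
\mathrm d\varsigma=\beta(\hat U\cdot\sigma)\md\sigma\md\Pi .
\]

Let $\cU=\{\br{z'}>C_1\br{z_1}\}$, a set of collisions $(z_1,z_2,\sigma,r,R)$. We have $\br{z'}^2\leq\br{z_1}^2+\br{z_2}^2$ and $\br{z'}^2\leq C(\br{z_1}^2+|v'-v_1|^2+I')$. So we can fix $C_1$ large enough that
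\begin{equation}\label{onU}
\br{z_2}\geq C_0\br{z_1},\qquad E\geq c_0\br{z_2}^2,\qquad\br{z'}^2\leq C(\zeta+x)E\qquad\text{on }\cU,
\end{equation}
where $\zeta:=|v'-v_1|^2/E$. Note that $\zeta\leq C$, because $|U|,|u'|\leq C\sqrt E$.

\begin{lemma}\label{Lem aver}
Let $\chi\geq0$ and $L\geq1$. The following bounds hold for all values of the variables that are not integrated:
\begin{align}
\int\chi(z')E^{\gamma/2}\md\varsigma\md z_1&\leq C\nb\int\chi(z')\,|v'-v_2|^\gamma\md z',\label{av1}\\
\int_{\cU,\ \br{z_1}\leq L}\chi(z')\md\varsigma\md z_1&\leq C\nb\Big(\frac L{\br{z_2}}\Big)^3\|\chi\|_{L^1},\label{av2}\\
\int_{\cU,\ L\leq\br{z_2}\leq2L}\chi(z')\,\zeta\md\varsigma\md z_2&\leq C\nb\|\chi\|_{L^1},\label{av3}\\
\int\chi(z')\,\beta(\hat U\cdot\sigma)\md\sigma\md z_1&\leq C\nb\,x^{-1}\|\chi\|_{L^1}.\label{av4}
\end{align}
\end{lemma}

\begin{proof}
Polar coordinates in $U$ and Lemma \ref{Lem geo}(a) give, for $\phi,\psi\geq0$,
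\begin{equation}\label{conv}
\iint\phi(\kappa_1U+\kappa u')\,\psi(|U|)\,\beta(\hat U\cdot\hat u')\md u'\md U\leq C\nb\int\phi(w)\int_0^{|w|/\kappa_1}\psi(a)\,a^2\md a\md w .
\end{equation}
For the first three bounds we use \eqref{flat}. When $U,u',I'$ are fixed, $z'$ does not depend on the incoming internal energy, so we integrate this variable first.

For \eqref{av1}, let $w=v'-v_2$. On the domain of integration $E\geq c|w|^2$, and $\mathrm dI_1=\mathrm dE$. Since $\gamma<3$, the integral of $E^{(\gamma-5)/2}$ in $I_1$ is at most $C|w|^{\gamma-3}$. Now apply \eqref{conv} with $\psi=1$ and $\phi(w)=\chi(v_2+w,I')|w|^{\gamma-3}$, and integrate in $I'$.

For \eqref{av2}, we have $I_1\leq CL^2$, so by \eqref{onU} the integral of $E^{-5/2}$ in $I_1$ is at most $CL^2\br{z_2}^{-5}$. Moreover $a=|U|$ satisfies $a\leq C\br{z_2}$ and $|a-|v_2||\leq CL$. The indicator $\psi$ of this set has $\int\psi\,a^2\md a\leq CL\br{z_2}^2$, and \eqref{conv} concludes.

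For \eqref{av3}, the integral of $\zeta E^{-5/2}$ in $I_2$ is at most $CL^{-5}|v'-v_1|^2$, and $|U|,|u'|\leq CL$. Apply Lemma \ref{Lem geo}(b), with the angular function $\beta(-t)$, to the second formula in \eqref{w}.

The bound \eqref{av4} is due to \cite{AC}. At fixed $U,r,R$, change $I_1$ to $I'=xE$, which produces the factor $x^{-1}$. Then $|u'|$ depends only on $I',r,R$, and Lemma \ref{Lem geo}(a) applies with $\xi=\kappa_1U$ and $a=\kappa|u'|$.
\end{proof}

\section{Estimates on the gain operator}\label{Sec gain}

For a set $A$ of collisions and $\omega(r,R)\geq0$, define $\Gamma_A=\Gamma_A[\beta,\omega]$ by
\[
\int\Gamma_A(f,g)\,\chi\md z=\int_Af(z_1)\,g(z_2)\,\chi(z')\Big(\frac E\mP\Big)^{\gamma/2}\omega\md\varsigma\md z_1\md z_2 .
\]
By \eqref{av4}, the right side is absolutely continuous with respect to Lebesgue measure, so $\Gamma_A(f,g)$ is a function. We omit $A$ when it is the whole set. By \eqref{ass}, $Q^+_{ij}(f_i,f_j)$ is at most the sum of $\Gamma[\beta,\omega_{ij}](f_i,f_j)$ for the first labelling in \eqref{label} and $\Gamma[\beta,\omega_{ij}](f_j,f_i)$ for the second. Taking $\chi=1$ gives
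\begin{equation}\label{L1}
\|\Gamma(f,g)\|_{L^1}\leq C\nb\|\omega\|_{L^1(\mathrm d\Pi)}\|f\|_{L^1_\gamma}\|g\|_{L^1_\gamma}.
\end{equation}

The first proposition concerns integrable angular kernels, and the second concerns bounded ones.

\begin{proposition}\label{Prop gain}
Let $f,g\geq0$, $k\geq0$ and $h\in\{0,3\}$.
\begin{enumerate}[(a)]
\item One has
\[
\|\Gamma_{\cU^c}(f,g)\|_{L^p_{k-\gamma/q}}\leq C\nb|\omega|_h\,\|f\|_{L^p_{k+\gamma/p}}\|g\|_{L^1_2}.
\]
\item If $s>2$ and $s\geq k-h/q$, then
\[
\|\Gamma_{\cU}(f,g)\|_{L^p_{k-\gamma/q}}\leq C\nb|\omega|_h\,\|f\|_{L^p_k}\,\cM_{s+\gamma/p}(g).
\]
\item If $p<3/2$, $k>2$ and $\omega^p\leq C(xy)^{\eps-1}$ for some $\eps>0$, then
\[
\|\Gamma_{\cU}(f,g)\|_{L^p_{k-\gamma/q}}\leq C\nb\,\|f\|_{L^1}\|g\|_{L^p_{k+\gamma/p}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by duality, with $\chi\geq0$ and $\|\chi\|_{L^q}=1$. This covers $p=\infty$ as well.

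\emph{Part (a).} On $\cU^c$ we have $\br{z'}^kE^{\gamma/(2p)}\leq C\br{z_1}^{k+\gamma/p}\br{z_2}^{\gamma/p}$. With $\tilde f=f\br\cdot^{k+\gamma/p}$, it is thus enough to prove that, for each $z_2$,
\begin{equation}\label{J}
\int\tilde f(z_1)\,\omega\cdot\chi(z')\Big(\frac{\sqrt E}{\br{z'}}\Big)^{\gamma/q}\md\varsigma\md z_1\leq C\nb|\omega|_h\|\tilde f\|_{L^p}\br{z_2}^{\gamma/q}.
\end{equation}
For $h=3$, use H\"older's inequality in the measure $\mathrm d\varsigma\md z_1$. The $L^p$ norm of $\tilde f\omega$ is $\nb^{1/p}|\omega|_3\|\tilde f\|_{L^p}$. By \eqref{av1}, the $q$-th power of the other factor has integral at most
\[
C\nb\int\chi^q\,\br{z'}^{-\gamma}|v'-v_2|^\gamma\md z'\leq C\nb\br{z_2}^\gamma .
\]
For $h=0$, note that $U\cdot u'\geq0$ and \eqref{w} give $\kappa|u'|\leq|v'-v_2|$. Hence
\[
(x+R)E=I'+\tfrac\mu2|u'|^2\leq C\br{z'}^2\br{z_2}^2 .
\]
Insert this in \eqref{J}, apply H\"older's inequality in $(z_1,\sigma)$ together with \eqref{av4}, and then integrate in $\mathrm d\Pi$.

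\emph{Part (b).} Let $H_n=\Gamma_\cU(f,g\one_{Z_n})$. By \eqref{energy} and \eqref{onU}, it is supported in $\{\br z<2^{n+2}\}$, and only the values of $f$ on $\{\br z<2^{n+1}\}$ contribute. Use H\"older's inequality as in part (a), with \eqref{av2} if $h=3$ and with \eqref{av4} if $h=0$. This gives
\begin{equation}\label{Hn}
\|H_n\|_{L^p}\leq C\nb|\omega|_h\,2^{n\gamma}(2^{-n}L)^{h/q}\,\|f\|_{L^p}\,\ms_n(g)\qquad\text{if }f\text{ vanishes for }\br z>L .
\end{equation}
Set $\delta=(k-s)_+\leq h/q$. For general $f$ we claim that
\[
\|H_n\|_{L^p}\leq C\nb|\omega|_h\,2^{n(\gamma-\delta)}\|f\|_{L^p_k}\,\ms_n(g).
\]
If $\delta=0$, this is \eqref{Hn} with $L=2^{n+1}$. If $\delta>0$, apply \eqref{Hn} to each $f\one_{Z_l}$ with $l\leq n$, and use $\sum_l2^{(l-n)\delta}2^{-lk}=2^{-n\delta}\sum_l2^{-ls}$. Now take $\ell=s+\delta-\gamma/q$ in \eqref{sum}. We have $\ell>0$, $\ell\geq k-\gamma/q$ and $\ell+\gamma-\delta=s+\gamma/p$, which proves (b).

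\emph{Part (c).} By \eqref{w}, $|v'-v_1|\geq\big|\kappa|u'|-(1-\kappa_1)|U|\big|$. So $\sqrt\zeta\geq c|\sqrt R-\rho|\geq c'|R-\rho^2|$ for some $\rho\in[0,C]$ that depends only on $z_1,z_2$. Put $S=1-R\geq x$ and $S_0=1-\rho^2$. Integrating in $\sigma$ and $r$, we find
\begin{equation}\label{hardy}
\int\omega^p\Big(1+\frac{x^2}\zeta\Big)^{p-1}\md\varsigma\leq C\nb\int_0^1S^{2\eps-1}\Big(1+\frac S{|S-S_0|}\Big)^{2(p-1)}\md S\leq C\nb .
\end{equation}
The last bound is uniform in $S_0\leq1$. Indeed, the bracket is bounded unless $2S_0/3<S<2S_0$, and this interval contributes at most $CS_0^{2\eps}$ because $2(p-1)<1$.

By \eqref{onU}, $\br{z'}^{4}\leq CE^2(1+x^2/\zeta)\,\zeta$ on $\cU$. Fix $z_1$ and apply H\"older's inequality in $\mathrm d\varsigma\md z_2$ to the factors $g\,\omega\,(1+x^2/\zeta)^{1/q}$ and $\chi(z')\zeta^{1/q}$. From \eqref{hardy} and \eqref{av3},
\[
\|H_n\br\cdot^{4/q}\|_{L^p}\leq C\nb\,2^{n(\gamma+4/q)}\|f\|_{L^1}\|g\one_{Z_n}\|_{L^p}.
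\]
Apply \eqref{sum} to $H_n\br\cdot^{4/q}$ with $\ell=k-(\gamma+4)/q$, which is positive since $q>3$ and $k>2$.
\end{proof}

\begin{proposition}\label{Prop bdd}
Let $\beta\leq N$, $\omega\in L^p(\mathrm d\Pi)$ and $A_N=\{E\geq\Lambda^2/N\}$. If $s>2$ and $s\geq k-5/q$, then
\[
\|\Gamma_{A_N}(f,g)\|_{L^p_{k-\gamma/q}}\leq C_N|\omega|_3\Big(\|f\|_{L^1}\cM_{s+\gamma/p}(g)+\|g\|_{L^1}\cM_{s+\gamma/p}(f)\Big).
\]
\end{proposition}

\begin{proof}
For fixed $z_1,z_2$, H\"older's inequality and \eqref{flat} give
\[
\int\chi(z')\,\omega\md\varsigma\leq CN|\omega|_3\,E^{-5/(2q)}\|\chi\|_{L^q}.
\]
Let $H_n$ be the contribution of the collisions in $A_N$ with $2^n\leq\Lambda<2^{n+1}$. For these, $E$ is comparable to $4^n$, so
\[
\|H_n\|_{L^p}\leq C_N|\omega|_3\,2^{n(\gamma-5/q)}\big(\|f\|_{L^1}\ms_n(g)+\|g\|_{L^1}\ms_n(f)\big).
\]
Use \eqref{sum} with $\ell=s+(5-\gamma)/q\geq k-\gamma/q$.
\end{proof}

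\section{Dyadic moments and the collision frequency}\label{Sec loss}

In this section $\F$ is a solution with $\F_0\in L^p$ and $\sum_i\cM_s(f_{0,i})<\infty$ for some $s>2$. Only \eqref{micro} and \eqref{ass} are assumed on the kernel. Constants may depend on the masses $\|f_{0,i}\|_{L^1}$ and on upper bounds for these two norms, but not on time. By conservation of energy, we can fix $L_0$ such that
\begin{equation}\label{half}
\int_{\br z\leq L_0}f_j(t)\md z\geq\tfrac12\|f_{0,j}\|_{L^1}\qquad\text{for all }j\text{ and }t .
\end{equation}
For a function $\phi$ of time, let $[\phi]=\sup_{T\geq0}\|\phi\|_{L^p(T,T+1)}$. Finally, set
\[
\cM(t)=\sum_i\cM_{s+\gamma_i/p}(f_i(t)).
\]

The next proof is a Povzner argument. The truncation of the weight by a linear function follows Mischler and Wennberg \cite{MW}.

\begin{lemma}[Dyadic moments]\label{Lem mom}
One has $[\cM]\leq C$. Moreover, for all $i$, $t\geq0$ and $L\geq1$,
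\begin{equation}\label{tail}
\int_{\br z\geq L}f_i(t)\br z^2\md z\leq CL^{2-s}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $1<a<s/2<a'$ and $n\geq0$. No constant below depends on $n$. Let
\[
\Phi(e)=\min\{(4^{-n}e)^a,(4^{-n}e)^{a'}\},\qquad\Phi^M(e)=\min\{\Phi(e),Me\},\qquad Y_n=\sum_i\int f_i\,\Phi(\br z^2)\md z,
\]
and define $Y_n^M$ in the same way with $\Phi^M$. Write $e,e_*,e',e'_*$ for the squared brackets of the four states, and set
\[
\Delta^M_+=\Phi^M(e+e_*)-\Phi^M(e)-\Phi^M(e_*),\qquad\Delta^M_-=\Phi^M(e+e_*)-\Phi^M(e')-\Phi^M(e'_*).
\]
The function $\Phi^M(e)-Me$ is bounded, and hence so are $\Delta^M_\pm$. Testing \eqref{BE} against this function, and using conservation of energy and \eqref{micro}, we obtain
\begin{equation}\label{YM}
\frac{\mathrm d}{\mathrm dt}Y^M_n=\int(\Delta^M_+-\Delta^M_-)\md\mathbb P,\qquad\mathrm d\mathbb P=\frac12\sum_{i,j}f_i(z)f_j(z_*)\,\cB_{ij}\,d_{ij}\md\sigma\md r\md R\md z_*\md z .
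\end{equation}
Since $\Phi^M(e)/e$ is non-decreasing, $\Delta^M_-\geq0$. Since $\Phi^M(e)/e^{a'}$ is non-increasing, $\Delta^M_+\leq C\Phi^M(e)\,e_*/e$ when $e_*\leq e$, and symmetrically when $e\leq e_*$. Therefore
\begin{equation}\label{plus}
\int\Delta^M_+\md\mathbb P\leq C\sum_i\int f_i\,\Phi^M(\br z^2)\br z^{\gamma_i-2}\md z\leq CY^M_n .
\end{equation}
As $2a<s$, we have $Y_n(0)<\infty$. Gronwall's lemma then shows that $Y_n$ is locally bounded.

\emph{Step 2.} As $M\to\infty$, $\Delta^M_-$ converges pointwise to the expression $\Delta_-$ formed with $\Phi$. Let $\vartheta=e'/(e+e_*)$. Since $\Phi(e)/e^a$ is non-decreasing,
\[
\Delta_-\geq\Phi(e+e_*)\big(1-\vartheta^a-(1-\vartheta)^a\big)\geq c\,\Phi(e)\min\{\vartheta,1-\vartheta\}.
\]
If $\br{z_*}\leq L_0$ and $\br z\geq C_0L_0$, then $E\geq c(e+e_*)$ by \eqref{unbal}, so $\vartheta\geq cx$ and $1-\vartheta\geq cy$. For each $i$, keep one index $j$ with $\gamma_{ij}=\gamma_i$. The lower bound in \eqref{ass} and \eqref{half} give
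\[
\int\Delta_-\md\mathbb P\geq c_1\sum_i\int_{\br z\geq C_0L_0}f_i\,\Phi(\br z^2)\br z^{\gamma_i}\md z
\]
for some $c_1>0$. With $c_2=c_1/4$, $C$ from \eqref{plus} and $L_1$ large,
\[
c_2+C\br z^{\gamma_i-2}-c_1\br z^{\gamma_i}\one_{\br z\geq C_0L_0}\leq-c_2\br z^{\gamma_i}+C'\one_{\br z\leq L_1}.
\]
Multiply \eqref{YM} by $\exp(c_2t)$, integrate in time, and let $M\to\infty$ using Fatou's lemma. Since $\Phi(L_1^2)\leq C4^{-na'}$, we get
\begin{equation}\label{Yn}
Y_n(T)+c_2\int_0^T\exp(-c_2(T-t))\sum_i\int f_i\,\Phi(\br z^2)\br z^{\gamma_i}\md z\md t\leq Y_n(0)+C4^{-na'}=:2^{-ns}y_n .
\end{equation}

\emph{Step 3.} We have
\[
2^{ns}Y_n(0)\leq C\sum_{i,l}\min\{2^{(2a-s)(l-n)},2^{(2a'-s)(l-n)}\}\,2^{ls}\ms_l(f_{0,i}).
\]
Since $2a<s<2a'$, Young's inequality gives $\|(y_n)\|_{\ell^p}\leq C$. As $\Phi(\br z^2)\geq1$ on $Z_n$, \eqref{Yn} implies
\[
2^{ns}\ms_n(f_i(t))\leq y_n,\qquad\int_T^{T+1}2^{n(s+\gamma_i)}\ms_n(f_i(t))\md t\leq Cy_n .
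\]
The first bound gives \eqref{tail}, and also $[\cM]\leq C$ if $p=\infty$. If $p<\infty$, the two bounds together give $\int_T^{T+1}(2^{n(s+\gamma_i/p)}\ms_n(f_i))^p\md t\leq Cy_n^p$, and we sum over $n$.
\end{proof}

A lower bound for the collision frequency is derived in \cite{AC} from the entropy. Here it follows from the conservation laws and \eqref{tail}.

\begin{lemma}[Lower bound and non-concentration]\label{Lem low}
There is $\nu_0>0$ such that $\nu_i(t,z)\geq\nu_0\br z^{\gamma_i}$ for all $i,t,z$. Moreover, the sets $D_N=\{I\leq C_0^2\br z^2/N\}$ satisfy
\begin{equation}\label{nonconc}
\lim_{N\to\infty}\ \sup_{t\geq0}\ \|f_i(t)\one_{D_N}\|_{L^1_2}=0,
\end{equation}
at a rate that depends only on the quantities allowed in the constants.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $\eta>0$ and $L\geq1$, H\"older's inequality gives
\begin{equation}\label{init}
\int_{I\leq\eta}f_{0,i}\md z\leq C(L^3\eta)^{1/q}+CL^{-2}.
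\end{equation}
In particular $\sum_j\int f_{0,j}\,I\md z\geq c_3>0$. We claim that, for some $E_0,c>0$,
\begin{equation}\label{partner}
\Sigma:=\sum_j\int f_j(t,z_*)\one_{E\geq E_0}\md z_*\geq c\qquad\text{for all }i,t,z .
\end{equation}
For $\br z\geq C_0L_0$, both \eqref{partner} and the bound on $\nu_i$ follow from \eqref{unbal}, \eqref{ass} and \eqref{half}.

Let $\br z\leq C_0L_0\leq L$. For fixed $v$, the quantity $\sum_j\int f_j(t,z_*)(\frac{m_j}2|v-v_*|^2+I_*)\md z_*$ is conserved, so it is at least $c_3$. Its weight is at most $CE$. By \eqref{energy} and \eqref{tail},
\[
c_3\leq C\big(E_0+L^2\,\Sigma+L^{2-s}\big).
\]
Taking $E_0$ small and $L$ large proves \eqref{partner}. Then \eqref{ass} gives $\nu_i\geq c$, which completes the lower bound.

\emph{Step 2.} For $\eta<1$, let $\psi(I)=\min\{1,\log_+(1/I)/\log(1/\eta)\}$. This function is non-increasing, and $\psi(xE)\leq\psi(x)+\psi(E)$. Since $E\geq I$,
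\[
\psi(I')-\psi(I)\leq\psi(x)+\psi(E_0)-\psi(I)\one_{E\geq E_0}.
\]
By \eqref{ass} and \eqref{partner},
\[
\frac{\mathrm d}{\mathrm dt}\int f_i\,\psi(I)\md z\leq C\sum_j\int\big(\psi(x)+\psi(E_0)\big)\omega_{ij}\md\Pi-c\int f_i\,\psi(I)\md z .
\]
As $\eta\to0$, the first term on the right tends to zero by dominated convergence, and $\int f_{0,i}\psi\md z\to0$ by \eqref{init}. Since $\psi=1$ on $[0,\eta]$, it follows that $\sup_t\int_{I\leq\eta}f_i(t)\md z\to0$. Finally, \eqref{tail} gives
\[
\|f_i\one_{D_N}\|_{L^1_2}\leq L^2\int_{I\leq C_0^2L^2/N}f_i\md z+CL^{2-s}.
\]
Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Estimates on the vector valued gain operator}\label{Sec split}

We now dominate $\Q^+$ by a source term, controlled by the moments, plus a small linear operator applied to $\F$. The operator is small in both $L^1$ and $L^p$. Because of this, we will not need to know in advance that $\F(t)\in L^p$.

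\begin{proposition}\label{Prop split}
Let $k\geq0$ and $s>2$, and let $\F$ be a solution with $\F_0\in L^p_k\cap L^1_s$. Assume one of {\rm(A)--(D)}. There is a function $\cM(t)$ with $[\cM]\leq C$ and the following property. For every $\eps>0$ there are $\cS(t)\geq0$ and positive linear operators $\cL(t)$ such that $\Q^+\leq\cS+\cL\F$ and
\begin{gather}
\|\cS(t)\|_{L^p_{k-\bg/q}}\leq C_\eps\,\cM(t),\qquad\|\cL(t)\G\|_{L^1}\leq\eps\|\G\|_{L^1_{\bg}},\label{S}\\
\|\cL(t)\G\|_{L^p_{k-\bg/q}}\leq\eps\Big(\|\G\|_{L^p_{k+\bg/p}}+\cM(t)\|\G\|_{L^p_k}\Big).\label{Lsmall}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1.} Setting (B) with $k\leq2$ is contained in (C), so we suppose $k>2$ in (B). Replace $s$ by $\max\{s,k-5/q\}$, which changes nothing in (C) and (D). By \eqref{herz}, $\cM_s(f_{0,i})\leq C$. Hence Section \ref{Sec loss} applies, and we take $\cM$ from there.

Consider one of the $2P^2$ terms $\Gamma[\beta,\omega](f,g)$ that dominate the components of $\Q^+$. Here $\omega=\omega_{ij}$, and $(f,g)$ is $(f_i,f_j)$ or $(f_j,f_i)$. For $N>1/c_0$, let $\beta_N=\min\{\beta,N\}$. In (A)--(C) put $h=3$ and $\omega_N=\omega$. In (D) put $h=0$ and $\omega_N=\min\{\omega,N\}$. In every setting $\omega_N\in L^p(\mathrm d\Pi)$. By \eqref{nonconc} and dominated convergence,
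\[
\eps_N:=\|\beta-\beta_N\|_{L^1}+|\omega-\omega_N|_h+\sup_t\|g(t)\one_{D_N}\|_{L^1_2}\longrightarrow0\qquad\text{as }N\to\infty .
\]
Outside $A_N$, \eqref{unbal} shows that $\Lambda<C_0\min\{\br{z_1},\br{z_2}\}$. Such a collision lies in $\cU^c$ by \eqref{onU}, and it has $I_2\leq E\leq C_0^2\br{z_2}^2/N$. Therefore
\begin{multline}\label{four}
\Gamma[\beta,\omega](f,g)\leq\Gamma_{A_N}[\beta_N,\omega_N](f,g)+\Gamma_{\cU^c}[\beta,\omega](f,g\one_{D_N})\\+\Gamma[\beta-\beta_N,\omega](f,g)+\Gamma[\beta,\omega-\omega_N](f,g).
\end{multline}

\emph{Step 2.} The first term in \eqref{four} goes into $\cS$, and Proposition \ref{Prop bdd} bounds it. The other three terms go into $\cL$. In each of them we replace $f$ by the corresponding component of $\G$ and keep $g$ as a coefficient. There is one exception. In setting (B), in the part $\Gamma_\cU[\beta-\beta_N,\omega](f,g)$ of the third term, we replace $g$ and keep $f$.

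Proposition \ref{Prop gain}(a) bounds all contributions of $\cU^c$ to $\cL$. The contributions of $\cU$ are treated as follows.
\begin{itemize}
\item In (A), the last two terms of \eqref{four} vanish for large $N$.
\item In (B), the last term vanishes, and Proposition \ref{Prop gain}(c) applies to the third one because of \eqref{range}.
\item In (C) and (D), we use Proposition \ref{Prop gain}(b).
\end{itemize}
The $L^1$ bound follows from \eqref{L1}. Since $\gamma_{ij}\leq\min\{\gamma_i,\gamma_j\}$, summing over the $2P^2$ terms gives \eqref{S} and \eqref{Lsmall}, with $\eps$ replaced by a constant times the largest $\eps_N$. It remains to take $N$ large.
\end{proof}

\section{Propagation of weighted $L^p$ norms}\label{Sec prop}

\begin{theorem}\label{Th main}
Let $p\in(1,\infty]$, $k\geq0$ and $s>2$, and let the kernel satisfy \eqref{micro} and \eqref{ass}. Let $\F$ be a solution of \eqref{BE} with $\F_0\in L^p_k\cap L^1_s$. Assume one of the following:
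\begin{enumerate}[\rm(A)]
\item $(H_3)$ holds and the $b_{ij}$ are bounded;
\item $p<3/2$, the $\tilde b^{ub}_{ij}$ are bounded, and $\alpha_ip>-1$ for all $i$;
\item $(H_3)$ holds and $s\geq k-3/q$;
\item $(H_0)$ holds and $s\geq k$.
\end{enumerate}
Then
\[
\sup_{t\geq0}\|\F(t)\|_{L^p_k}\leq C .
\]
The constant depends only on $p,k,s$, the model, the masses $\|f_{0,i}\|_{L^1}$, and upper bounds for $\|\F_0\|_{L^p_k}$ and $\|\F_0\|_{L^1_s}$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $a_i=\nu_0\br z^{\gamma_i}$, with $\nu_0$ from Lemma \ref{Lem low}. For time dependent vectors, define
\[
(\cD\G)_i(t)=\int_0^te^{-a_i(t-\tau)}g_i(\tau)\md\tau,\qquad\|\G\|_X=\esssup_{t\geq0}\|\G\|_{L^p_k}+\big[\|\G\|_{L^p_{k+\bg/p}}\big].
\]
We claim that
\begin{equation}\label{D}
\|\cD\G\|_X\leq C\big[\|\G\|_{L^p_{k-\bg/q}}\big],\qquad\int_0^T\|\cD\G\|_{L^1_{\bg}}\md t\leq\frac1{\nu_0}\int_0^T\|\G\|_{L^1}\md t .
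\end{equation}
The second bound, and the first one for $p=\infty$, follow by integrating the exponential. For $p<\infty$, H\"older's inequality gives $|(\cD\G)_i(t)|^p\leq a_i^{1-p}\int_0^te^{-a_i(t-\tau)}|g_i|^p\md\tau$. Hence
\[
|(\cD\G)_i(T)|^p+a_i\int_T^{T+1}|(\cD\G)_i|^p\md t\leq2\int_0^{T+1}e^{-\nu_0(T-\tau)_+}a_i^{1-p}|g_i(\tau)|^p\md\tau .
\]
Multiply by $\br z^{kp}$, integrate in $z$ and sum over unit time intervals to obtain \eqref{D}. Integrating the exponential also shows that the vector $\F_{\rm in}=[e^{-a_it}f_{0,i}]_i$ satisfies $\|\F_{\rm in}\|_X\leq C\|\F_0\|_{L^p_k}$.

\emph{Step 2.} By \eqref{D} and Proposition \ref{Prop split}, we can fix $\eps$ so small that $\cD\cL$ has norm at most $1/2$ both on $X$ and on $L^1(0,T;L^1_{\bg})$, for every $T$. Then $\mathbb W=\F_{\rm in}+\cD\cS$ satisfies $\|\mathbb W\|_X\leq C$. Formula \eqref{duh} and Lemma \ref{Lem low} give $\F\leq\mathbb W+\cD\cL\F$. Since $\cD\cL$ is positive, we may iterate:
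\[
0\leq\F\leq\sum_{n<M}(\cD\cL)^n\,\mathbb W+(\cD\cL)^M\F .
\]
We have $\F\in L^1(0,T;L^1_{\bg})$ because $\gamma_i\leq2$, so the last term tends to zero in that space. Thus $\F\leq\sum_{n\geq0}(\cD\cL)^n\mathbb W$ almost everywhere, and $\|\F\|_X\leq2\|\mathbb W\|_X$. Continuity in $L^1$ and Fatou's lemma extend the bound from almost every time to every time.
\end{proof}

\begin{remark}
By Remark \ref{Rem cond}, setting {\rm(D)} covers the kernels and data of the propagation theorem of \cite{AC}. In {\rm(A)} and {\rm(B)} the order $s>2$ is arbitrary. For the solutions constructed in \cite{ACG}, the only assumption on the data in these two settings is therefore $\F_0\in L^p_k$. The same is true in {\rm(C)} when $k\leq2+3/q$.
\end{remark}

\section{Optimality of the hypotheses}\label{Sec opt}

The three parts of the next theorem concern the range of $p$, the order of the moment and the class of kernels.

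\begin{theorem}\label{Th opt}
\begin{enumerate}[(a)]
\item Suppose that, for some $i$, the function $\tilde b^{lb}_{ii}$ is bounded below by a positive constant and $\alpha_i$ violates \eqref{range}. Then every solution has $f_i(t)\notin L^p$ for all $t>0$.
\end{enumerate}
In the next two parts $P=1$ and $m_1=1$, while $\alpha>-1$ and $\gamma\in(0,2]$ are arbitrary.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item There is a kernel \eqref{model}, with $b\in L^1$, that has the following property. For every $p\in[3/2,\infty]$ and $k>2+3/q$, there is $f_0\geq0$ in $L^p_k$, belonging to $L^1_s$ for all $s<k-3/q$, such that
\[
\limsup_{t\to0}\|f(t)\|_{L^p_k}=\infty .
\]
\item There is a kernel satisfying \eqref{micro} and \eqref{ass}, with $b=\tilde b^{lb}=1$, that has the following property. For every $p\in(1,\infty]$ and $T>0$, there is $f_0\geq0$ in $\mathcal C_c^\infty(\bR\times(0,\infty))$ such that $f(T)\notin L^p$.
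\end{enumerate}
\end{theorem}

The data in (b) and (c) are covered by the existence result quoted in Section \ref{Sec sol}.

\begin{proof}[Proof of (a)]
By continuity in $L^1$, there are $L$ and $c>0$ such that $f_i(\tau)$ has mass at least $c$ in $\{\br z\leq L,\ I\geq1/L\}$ for all small $\tau$. For two molecules in this set, $E$ is bounded above and below, and $\br{z'}\leq2L$. If moreover $r\leq c'\eta$, then $I'\leq\eta$. By \eqref{duh}, for small $\eta$,
\[
\int_{\br z\leq2L,\ I\leq\eta}f_i(t)\md z\geq c(t)\,\eta^{1+\alpha_i},\qquad c(t)>0 .
\]
If $f_i(t)\in L^p$, the left side is $o(\eta^{1/q})$ for $p<\infty$ and $O(\eta)$ for $p=\infty$. This forces $\alpha_i$ to satisfy \eqref{range}.
\end{proof}

\begin{proof}[Proof of (b)]
The mechanism is that, at very small scattering angles, a slow molecule can receive a large internal energy while its velocity changes little. This concentrates the outgoing distribution.

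\emph{Step 1.} Write $\hat u\cdot\sigma=\cos\theta$ and take $b=\theta^{-2}(\log(4/\theta))^{-7/6}$. Then $b\in L^1(\bS)$, and
\begin{equation}\label{cap}
\int_{\theta\leq1/\lambda}b\md\sigma\geq c(\log\lambda)^{-1/6}\qquad\text{for }\lambda\geq2 .
\end{equation}
Decompose $v=v_\parallel\mathbf e+v_\perp$ along a fixed unit vector $\mathbf e$. For $n\geq2$, let $\lambda_n=\exp(n^{18})$, $N_n=\exp(n^9)$ and
\[
G_n=\{\lambda_n\leq-v_\parallel\leq2\lambda_n,\ \ |v_\perp|\leq N_n,\ \ 4\lambda_n^2\leq I\leq5\lambda_n^2\},\qquad|G_n|=\pi\lambda_n^3N_n^2 .
\]
With $G_0=\{|v|\leq1,\ I\leq1\}$, set
\[
f_0=\one_{G_0}+\sum_{n\geq2}\eta_n\one_{G_n},\qquad\eta_n=n^{-2}\lambda_n^{-k}|G_n|^{-1/p}.
\]
Then $f_0\in L^p_k$. The $L^1_s$ norm of the $n$-th term is at most $C\lambda_n^{s-k+3/q}N_n^{2/q}$, which is summable for $s<k-3/q$.

\emph{Step 2.} Fix a large $n$ and drop this index. Let $\varrho\in[\lambda/N,\lambda/2]$. Consider the collisions with
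\[
z\in G_0,\quad z_*\in G,\quad\theta\leq1/\lambda,\quad\tfrac13\leq r\leq\tfrac23,\quad\varrho\leq|u'|-|u|\leq2\varrho .
\]
For these, $\lambda/2\leq|u|\leq3\lambda$, $|\hat u-\mathbf e|\leq CN/\lambda$ and $4\lambda^2\leq E\leq8\lambda^2$. Also
\[
(1-R)E=I+I_*-\tfrac14(|u'|^2-|u|^2)\geq2\lambda^2 .
\]
So $R=|u'|^2/(4E)$ ranges over a subinterval of $[1/128,3/4]$ of length at least $c\varrho/\lambda$. Next,
\[
v'=v+\tfrac12(|u'|-|u|)\hat u+\tfrac12|u'|(\sigma-\hat u)=\tfrac12(|u'|-|u|)\,\mathbf e+O(\varrho N/\lambda),
\]
where we used $\varrho N/\lambda\geq1$. Since $N/\lambda$ is small, $z'$ belongs to
\[
T_\varrho=\{\varrho/4\leq v_\parallel<2\varrho,\ \ |v_\perp|\leq C\varrho N/\lambda,\ \ \tfrac23\lambda^2\leq I\leq8\lambda^2\},\qquad|T_\varrho|\leq C(\varrho/\lambda)^3|G| .
\]

\emph{Step 3.} On $G_0\cup G\cup T_\varrho$ the collision frequency is at most $C\lambda^\gamma$. Up to the time $t_n=\lambda^{-\gamma}$, formula \eqref{duh} thus gives $f\geq cf_0$ on $G_0\cup G$. A second use of \eqref{duh}, together with \eqref{cap}, gives
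\[
\int_{T_\varrho}f(t_n)\md z\geq c\,\eta\,|G|\,(\log\lambda)^{-1/6}\,\varrho/\lambda .
\]
Since $\br z\geq c\lambda$ on $T_\varrho$, H\"older's inequality yields
\[
\|f(t_n)\one_{T_\varrho}\|_{L^p_k}\geq c\,n^{-2}(\log\lambda)^{-1/6}(\lambda/\varrho)^{3/q-1}=c\,n^{-5}(\lambda/\varrho)^{3/q-1}.
\]
If $p>3/2$, take $\varrho=\lambda/N$. The right side is then $c\,n^{-5}N^{3/q-1}$, which tends to infinity. If $p=3/2$, use all the values $\varrho=8^l\lambda/N\leq\lambda/2$, $l\geq0$. They give at least $cn^9$ disjoint sets $T_\varrho$, so $\|f(t_n)\|_{L^p_k}\geq c\,n^{-5}(n^9)^{2/3}=c\,n$.
\end{proof}

\begin{proof}[Proof of (c)]
We build a cascade in which two molecules with a fraction $\eps$ of their energy in internal form produce one with a fraction $\eps^2$.

\emph{Step 1.} For $n\geq2$, let $\eps_n=2^{-2^n}$ and
\[
K_n=\{(r,R):\ 1-R\leq3\eps_n\ \text{ or }\ \min\{r,1-r\}\leq\eps_n^2\}.
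\]
Then $\int_{K_n}d_{11}\md r\md R\leq C\eps_n^{2\alpha+2}$. Define
\[
\cB=E^{\gamma/2}\Big(1+\sum_{n\geq2}2^{-n}\eps_n^{-2\alpha-2}\,\one_{K_n}(r,R)\,\one_{K_n}(r',R')\Big).
\]
Reversing a collision exchanges $(r,R)$ and $(r',R')$. Exchanging the molecules replaces $r,r'$ by $1-r,1-r'$. Hence \eqref{micro} holds. So does \eqref{ass}, with the integrable function $\tilde b^{ub}=1+\sum_n2^{-n}\eps_n^{-2\alpha-2}\one_{K_n}$.

\emph{Step 2.} Let
\[
G_n^\pm=\{|v\mp2^{-n}\mathbf e|\leq2^{-n}/10,\ \ I\leq4^{-n}\eps_n\}.
\]
Take $z\in G_n^+$ and $z_*\in G_n^-$. Measure velocities in units of $2^{-n}$ and energies in units of $4^{-n}$. Then $|V|\leq0.1$ and $0.81\leq E\leq1.4$. Also $1-R'=(I+I_*)/E\leq3\eps_n$, so $(r',R')\in K_n$.

Every $z'\in G_{n+1}^\pm$ has $|v'-V|\leq0.65$ and $I'\leq\eps_n^2/4$. It is therefore an admissible outgoing state, with $I'_*=E-|v'-V|^2-I'\geq1/3$ and $r\leq\eps_n^2$. In particular $(r,R)\in K_n$. By \eqref{flat}, the parameters that lead to either set $G_{n+1}^\pm$ have measure at least $c\,\eps_n^{2\alpha+2}$ with respect to $d_{11}\md\sigma\md r\md R$. Returning to the original units and using $\gamma\leq2$, we find
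\begin{equation}\label{casc}
\int_{G_{n+1}^\pm}Q^+(f,f)\md z\geq c_4\,8^{-n}\int_{G_n^+}f\md z\int_{G_n^-}f\md z,
\end{equation}
with $c_4>0$ independent of $n$.

\emph{Step 3.} Let $f_0\geq0$ be smooth and supported in the interior of $G_{n_0}^+\cup G_{n_0}^-$, with mass one in each of the two sets. Then $\|f_0\|_{L^1_2}\leq4$. On all the sets $G_n^\pm$, the collision frequency is thus bounded by a constant $\bar\nu$ independent of $n_0$. Put
\[
J_l(t)=\exp(2^l\bar\nu t)\,\min_\pm\int_{G^\pm_{n_0+l}}f(t)\md z .
\]
By \eqref{duh} and \eqref{casc}, $J_0\geq1$ and $J_{l+1}(t)\geq c_4\,8^{-n_0-l}\int_0^tJ_l^2\md\tau$. Induction gives
\[
J_l(t)\geq16^l(\vartheta t)^{2^l-1},\qquad\text{where }\vartheta=c_4\,8^{-n_0}/32 .
\]
Since $|G^\pm_{n_0+l}|\leq\eps_{n_0}^{2^l}$, H\"older's inequality shows that
\[
\|f(T)\|_{L^p}\geq\frac1{\vartheta T}\Big(\vartheta\,T\,e^{-\bar\nu T}\eps_{n_0}^{-1/q}\Big)^{2^l}\qquad\text{for every }l .
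\]
For $n_0$ large the number in parentheses exceeds one, and we let $l\to\infty$.
\end{proof}

\begin{remark}
For the kernels \eqref{model}, Theorems \ref{Th main} and \ref{Th opt} show that the range \eqref{range}, the threshold $p=3/2$ and the order $k-3/q$ are all sharp. For unbounded $\tilde b^{ub}_{ij}$, part (c) shows that some condition beyond \eqref{ass} is necessary. We do not claim that $(H_3)$ and $(H_0)$ are the weakest such conditions, nor that the order $k$ in setting {\rm(D)} is optimal.
\end{remark}

\end{document}
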